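\documentclass[11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bo}{{\partial \Omega}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\norm}[2]{\Vert #1 \Vert_{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[Averaged reconstruction in the plane]{A short proof of the averaged reconstruction formula for rough potentials in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tejero's theorem that a complex-valued potential in $H^s(\R^2)$, $s>0$, is recovered almost everywhere by mollifying Bukhgeim's formula. We use the mollifier to control the remainder as well as the main term. This removes the fractional oscillatory estimates behind the original proof, and shows that the formula holds for all potentials in $L^2$.
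\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega \subset \R^2$ be a bounded Lipschitz domain and let $q$ be a complex-valued potential supported in $\Omega$. We assume throughout that $0$ is not a Dirichlet eigenvalue of $q-\Delta$, so that the problem
\begin{align} \label{dirichlet}
\Delta u = qu \quad \text{in } \Omega, \qquad u|_\bo = f
\end{align}
has exactly one solution for each boundary value $f$. The Dirichlet to Neumann (DtN) map $\Lambda_q$ sends $f$ to the outward normal derivative of $u$.

The question of finding $q$ from $\Lambda_q$ originates with Gel'fand \cite{G54} and, for conductivities, with Calder\'on \cite{C80}. Sylvester and Uhlmann \cite{SU87} proved uniqueness in dimension three and higher. In the plane, the conductivity problem was solved by Nachman \cite{N96} for conductivities with two derivatives, and by Astala and P\"aiv\"arinta \cite{AP06} for bounded ones.

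General planar potentials were first treated by Bukhgeim \cite{B08}. Identifying $\R^2$ with $\mathbb{C}$, his solutions are
\begin{align} \label{solutions}
u_{\lambda,x} = e^{i\lambda\psi_x}(1+w_{\lambda,x}), \qquad \psi_x(z) = \tfrac12 (z-x)^2 .
\end{align}
We take the correction $w_{\lambda,x}$ of Astala, Faraco and Rogers \cite{AFR16}, whose definition is recalled in \eqref{series}. The associated boundary information is
\begin{align*}
BI_\lambda(x) := \frac{\lambda}{\pi} \Big\langle (\Lambda_q-\Lambda_0)[u_{\lambda,x}|_\bo], e^{i\lambda\overline{\psi}_x}|_\bo \Big\rangle .
\end{align*}
For $q \in H^s$ with $s>0$, the trace of $u_{\lambda,x}$ can be computed from the DtN map \cite[Theorem 1.1]{AFR16}. This is why $BI_\lambda$ is regarded as data, but it plays no role in the question of convergence studied here.

It is shown in \cite{AFR16} that $BI_\lambda \to q$ almost everywhere for $q \in H^{1/2}$, and that this can fail in $H^s$ for any $s<1/2$. Tejero \cite{T19} found that an average in $x$ restores convergence for all $s>0$. Uniqueness is known for rougher potentials. It was proved in $L^p$ by Bl\r{a}sten, Imanuvilov and Yamamoto \cite{BIY15} for $p>2$, by Bl\r{a}sten, Tzou and Wang \cite{BTW20} for $p>4/3$, and recently by C\^arstea and Wang \cite{CW26} and, independently, Feizmohammadi \cite{F26} for $p>1$.

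Fix a nonnegative $\varphi \in C^\infty(\R^2)$ with integral one and support in the unit ball, and put $\varphi_\sigma := \sigma^{-2}\varphi(\cdot/\sigma)$. Since $H^s \subset L^2$, the following statement contains Tejero's main result \cite[Theorem 1.1]{T19}.

\begin{theorem} \label{main}
Let $q \in L^2(\R^2)$ be complex-valued and supported in a bounded Lipschitz domain $\Omega$, and let $\sigma = \lambda^{-1/4}$. Then
\begin{align*}
\lim_{\lambda\to\infty} \varphi_\sigma \ast BI_\lambda(x) = q(x)
\end{align*}
at every Lebesgue point $x \in \Omega$ of $q$, and so almost everywhere in $\Omega$.
\end{theorem}

As in \cite{T19}, we split $BI_\lambda$ into a main term and a remainder, and move the mollifier onto $q$ in the main term. The difference lies in the remainder. In \cite{T19} it is bounded at each point by means of \cite[Theorem 4.1]{AFR16}. That theorem rests on three lemmas in fractional Sobolev spaces, proved with van der Corput's lemma, Besov spaces, real and complex interpolation, and the Hardy--Littlewood--Sobolev inequality.

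We observe that no pointwise decay is needed. Constructing $w_{\lambda,x}$ in $H^1$ shows at once that the remainder is at most
\begin{align*}
C\lambda \, \norm{e^{i\lambda(\psi_x+\overline{\psi}_x)} q}{H^{-1}}^2 .
\end{align*}
Moving $x$ merely translates the Fourier transform of the function inside this norm, at speed $2\lambda$. The average in $x$ is therefore small, by Plancherel's theorem. The only other tools are the Fresnel integral, Rellich's theorem and Lebesgue's differentiation theorem.

The idea of bounding an error by a negative-order norm of the potential, and averaging that norm over the parameters of the solutions, comes from the work of Haberman and Tataru \cite{HT13} on linear phases in higher dimensions. Integration over the centre $x$ of a quadratic phase appears in the uniqueness proofs of \cite{BIY15, BTW20, CW26}. There it is carried out at a fixed scale, and the first terms of a Neumann series are estimated separately. Here one inequality handles the whole series.

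Section \ref{prelim} constructs the solutions and proves the averaged estimate. Section \ref{proof} proves Theorem \ref{main}, with a rate. Section \ref{exceptional}, which is not needed for Theorem \ref{main}, recovers the bound in \cite{T19} for the dimension of the exceptional set.

\section{Preliminaries} \label{prelim}

From now on $q \in L^2(\R^2)$ vanishes outside $\Omega$, and $Q$ is a fixed open square containing $\overline{\Omega}$. Constants $C$ never depend on $\lambda$ or $x$. We write $\widehat f(\xi) = \int e^{-iz\cdot\xi} f(z)\,dz$ and
\begin{align*}
\norm{f}{H^s}^2 := \frac{1}{4\pi^2}\int_{\R^2} (1+|\xi|^2)^s \, |\widehat f(\xi)|^2 \, d\xi ,
\end{align*}
so that $H^{-1}$ is the dual of $H^1$ under the pairing $\int fg$. Spaces are over $\R^2$ unless otherwise indicated.

If $u \in H^1(\Omega)$ solves \eqref{dirichlet} and $v \in H^1(\Omega)$, the weak definition of the DtN map is $\langle \Lambda_q[f], v|_\bo\rangle = \int_\Omega quv + \nabla u\cdot\nabla v$. When $v$ is harmonic, $\int_\Omega \nabla u \cdot \nabla v$ depends on $u$ only through $f$, and so equals $\langle \Lambda_0[f], v|_\bo\rangle$. This gives Alessandrini's identity
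\begin{align} \label{ale}
\big\langle (\Lambda_q-\Lambda_0)[f], v|_\bo \big\rangle = \int_\Omega q\,u\,v .
\end{align}

Suppressing $\lambda$ from the notation, we introduce the unimodular function
\begin{align*}
E_x(z) := e^{i\lambda(\psi_x(z)+\overline{\psi_x(z)})} = e^{i\lambda((z_1-x_1)^2-(z_2-x_2)^2)},
\end{align*}
and for $h \in L^1$ we set
\begin{align*}
T^\lambda[h](x) := \frac{\lambda}{\pi}\int_{\R^2} E_x \, h = \frac{\lambda}{\pi}\, E_0 \ast h(x).
\end{align*}
The Fourier transform of $e^{\pm i\lambda t^2}$ is $\sqrt{\pi/\lambda}\, e^{\pm i\pi/4} e^{\mp i\tau^2/(4\lambda)}$ (the Fresnel integral). Hence, for $h \in C_c^\infty$,
\begin{align} \label{fresnel}
T^\lambda[h](x) = \frac{1}{4\pi^2}\int_{\R^2} e^{ix\cdot\xi} \, e^{-i(\xi_1^2-\xi_2^2)/(4\lambda)} \, \widehat h(\xi)\,d\xi .
\end{align}

Our first lemma is the Riemann--Lebesgue lemma for quadratic phases, made uniform by compactness.

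\begin{lemma} \label{small}
There is a function $\varepsilon(\lambda)$, tending to $0$ as $\lambda\to\infty$, such that
\begin{align*}
\norm{E_x q f}{H^{-1}} \le \varepsilon(\lambda)\,\norm{f}{H^1}, \qquad x \in \R^2, \ f \in H^1 .
\end{align*}
\end{lemma}

\begin{proof}
By Rellich's theorem, the unit ball of $H^1$ is precompact in $L^4(Q)$. By H\"older's inequality, the products $qfg$, with $f$ and $g$ in this ball, then form a precompact subset of $L^1$. Given $\delta>0$, choose $h_1,\dots,h_N \in C_c^\infty$ so that each such product lies within $\delta$ of some $h_j$ in $L^1$. By \eqref{fresnel},
\begin{align*}
\Big| \int E_x \, qfg \Big| \le \delta + \frac{\pi}{\lambda}\max_j |T^\lambda[h_j](x)| \le \delta + \frac{1}{\lambda}\max_j \norm{\widehat{h_j}}{L^1}.
\end{align*}
For large $\lambda$ this is at most $2\delta$, for all $x$, $f$ and $g$. The claim follows by duality.
\end{proof}

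Let $\db^{-1}$ and $\partial^{-1}$ be convolution with $1/(\pi z)$ and $1/(\pi\overline z)$, the fundamental solutions of $\db$ and $\partial$. The correction in \eqref{solutions} is defined on $Q$ by the Neumann series of \cite[Section 2]{AFR16}, where the frequency is $k=4\lambda$:
\begin{align} \label{series}
w_{\lambda,x} := \sum_{n\ge1} S^n[1], \qquad S[f] := \tfrac14\, \db^{-1}\big[\, \overline{E_x}\,\chi_Q\, \partial^{-1}[E_x q f] \big].
\end{align}
We prove what we need about this series directly.

\begin{lemma} \label{remainder}
There is $\lambda_0 \ge 2$ such that, for $\lambda\ge\lambda_0$ and $x \in \R^2$, the series \eqref{series} converges in $H^1(Q)$ to a sum depending continuously on $x$. The function $u_{\lambda,x} \in H^1(\Omega)$ solves $\Delta u = qu$ in $\Omega$, and
\begin{align} \label{square}
\Big| \int E_x \, q \, w_{\lambda,x} \Big| \le C\, \norm{E_x q}{H^{-1}}^2 .
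\end{align}
\end{lemma}

\begin{proof}
Let $K(z) := \eta(z)/(\pi z)$, where $\eta \in C_c^\infty$ is real and equals $1$ for $|z| \le \operatorname{diam} Q$. Both $K$ and $\db K = \delta_0 + \db\eta/(\pi z)$ are finite measures, so $(1+|\xi|)\widehat K(\xi)$ is bounded. Thus convolution with $K$ or $\overline K$ maps $H^{-1}$ to $L^2$ and $L^2$ to $H^1$. As $|\overline{E_x}\chi_Q| \le 1$, the operator
\begin{align*}
G[f] := \tfrac14\, K \ast \big( \overline{E_x}\,\chi_Q\, (\overline K \ast f) \big)
\end{align*}
maps $H^{-1}$ to $H^1$, with norm at most a constant $C_0$ depending only on $Q$.

The cutoff $\eta$ has no effect between points of $Q$, so $S[f] = G[E_x q f]$ on $Q$. Only values on $Q$ enter \eqref{series}, so we may use this formula for $S$ on the whole plane. Choose $\lambda_0 \ge 2$ with $C_0\,\varepsilon(\lambda) \le 1/2$ for $\lambda\ge\lambda_0$. By Lemma \ref{small}, $S$ has norm at most $1/2$ on $H^1$. The series therefore converges, and $w = w_{\lambda,x}$ satisfies
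\begin{align*}
\norm{w}{H^1} \le 2\,\norm{S[1]}{H^1} \le 2C_0\,\norm{E_x q}{H^{-1}} .
\end{align*}
Pairing $w$ with $E_x q$ gives \eqref{square}. Each term of the series is continuous in $x$, since $x\mapsto E_x \in L^\infty(Q)$ is, and the convergence is uniform in $x$. Hence the sum is continuous in $x$ too.

Finally, $w = S[1+w]$ and $\psi_x$ is holomorphic, so in $Q$ we have
\begin{align*}
4\,\db u_{\lambda,x} = 4\, e^{i\lambda\psi_x}\, \db w = e^{-i\lambda\overline{\psi}_x}\, \partial^{-1}[E_x q(1+w)] .
\end{align*}
Applying $\partial$, which annihilates $e^{-i\lambda\overline{\psi}_x}$, gives $\Delta u_{\lambda,x} = q\,u_{\lambda,x}$.
\end{proof}

It remains to average the right-hand side of \eqref{square}.

\begin{lemma} \label{average}
For all $\lambda,\sigma>0$ and $x \in \R^2$,
\begin{align*}
\int_{B(x,\sigma)} \norm{E_y q}{H^{-1}}^2 \, dy \le \frac{\pi \log(1+4\lambda^2\sigma^2)}{4\lambda^2}\, \norm{q}{L^2}^2 .
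\end{align*}
\end{lemma}

\begin{proof}
With $\overline y = (y_1,-y_2)$, we have $E_y(z) = E_0(y)\, e^{-2i\lambda \overline y\cdot z} E_0(z)$. Therefore
\begin{align*}
\norm{E_y q}{H^{-1}}^2 = \frac{1}{4\pi^2}\int_{\R^2} \frac{|\widehat{E_0 q}(\xi)|^2}{1+|\xi-2\lambda\overline y|^2}\,d\xi .
\end{align*}
As $y$ ranges over $B(x,\sigma)$, the point $\zeta = \xi-2\lambda\overline y$ ranges over a disc of radius $2\lambda\sigma$. The integral of $(1+|\zeta|^2)^{-1}$ over such a disc is largest when it is centred at the origin. So, for every $\xi$,
\begin{align*}
\int_{B(x,\sigma)} \frac{dy}{1+|\xi-2\lambda\overline y|^2} \le \frac{1}{4\lambda^2}\int_{|\zeta|<2\lambda\sigma} \frac{d\zeta}{1+|\zeta|^2} = \frac{\pi\log(1+4\lambda^2\sigma^2)}{4\lambda^2}.
\end{align*}
Now use the theorems of Fubini and Plancherel, and $|E_0 q| = |q|$.
\end{proof}

\section{Proof of Theorem \ref{main}} \label{proof}

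Write $q_\sigma := \varphi_\sigma \ast q$. At a Lebesgue point $x$ of $q$,
\begin{align} \label{lebesgue}
|q_\sigma(x)-q(x)| \le \frac{\norm{\varphi}{L^\infty}}{\sigma^2}\int_{B(x,\sigma)} |q(y)-q(x)|\,dy \longrightarrow 0 \quad \text{as } \sigma\to0 .
\end{align}
Theorem \ref{main} thus follows from the case $s=0$ of the next estimate. By Lemma \ref{remainder}, $BI_\lambda$ is defined and continuous on the whole plane. For $x \in \Omega$ and large $\lambda$, only its values in $\Omega$ enter $\varphi_\sigma \ast BI_\lambda(x)$.

\begin{theorem} \label{rate}
Let $q \in H^s$, with $0\le s\le1$, be supported in $\Omega$. For $\lambda\ge\lambda_0$, $\sigma=\lambda^{-1/4}$ and every $x \in \R^2$,
\begin{align*}
|\varphi_\sigma \ast BI_\lambda(x) - q_\sigma(x)| \le C\lambda^{-\frac{1+s}{4}}\norm{q}{H^s} + C\lambda^{-\frac12}\log\lambda \; \norm{q}{L^2}^2 .
\end{align*}
\end{theorem}

\begin{proof}
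Taking $u=u_{\lambda,x}$ and $v=e^{i\lambda\overline{\psi}_x}$ in \eqref{ale} gives
\begin{align*}
BI_\lambda = T^\lambda[q] + R_\lambda, \qquad R_\lambda(x) := \frac{\lambda}{\pi}\int E_x\, q\, w_{\lambda,x} .
\end{align*}
Since $T^\lambda$ is a convolution, $\varphi_\sigma \ast T^\lambda[q] = T^\lambda[q_\sigma]$, and $q_\sigma \in C_c^\infty$. By \eqref{fresnel}, the bound $|e^{it}-1|\le|t|$ and the Cauchy--Schwarz inequality,
\begin{align*}
|T^\lambda[q_\sigma](x)-q_\sigma(x)|
&\le \frac{C}{\lambda}\int_{\R^2} |\xi|^2\, |\widehat\varphi(\sigma\xi)|\, |\widehat q(\xi)|\,d\xi \\
&\le \frac{C}{\lambda}\,\norm{q}{H^s} \Big(\int_{\R^2} |\xi|^{4-2s}\,|\widehat\varphi(\sigma\xi)|^2\,d\xi\Big)^{1/2}
\le \frac{C}{\lambda\sigma^{3-s}}\,\norm{q}{H^s}.
\end{align*}
For the remainder, \eqref{square} and Lemma \ref{average} give
\begin{align*}
|\varphi_\sigma \ast R_\lambda(x)| \le \frac{C\lambda}{\sigma^2}\int_{B(x,\sigma)} \norm{E_y q}{H^{-1}}^2\,dy \le \frac{C\log(1+4\lambda^2\sigma^2)}{\lambda\sigma^2}\,\norm{q}{L^2}^2 .
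\end{align*}
Adding the two bounds and setting $\sigma=\lambda^{-1/4}$ finishes the proof.
\end{proof}

\begin{remark}
For $0<s<1$ the bound is $O(\lambda^{-(1+s)/4})$, whereas the argument of \cite{T19} gives $O(\lambda^{-\kappa})$ for $\kappa<\min\{(1+s)/4,\,s\}$. If $q \in L^2$ is H\"older continuous of order $\alpha \in (0,1]$ near $x$, then \eqref{lebesgue} is $O(\sigma^\alpha)$, and so
\begin{align*}
\varphi_\sigma \ast BI_\lambda(x) = q(x) + O(\lambda^{-\alpha/4}).
\end{align*}
The exponent in \cite{T19} is $\min\{s,\alpha\}/4$. On the other hand, as we have argued by compactness, our threshold $\lambda_0$ is not explicit, unlike that of \cite{AFR16}.
\end{remark}

\section{The exceptional set} \label{exceptional}

To speak of sets of measure zero we must fix a representative of $q$. We take $q(x)$ to be the limit of the means of $q$ over $B(x,r)$, as $r\to0$, wherever this limit exists. The following is \cite[Theorem 3.1]{T19}.

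\begin{theorem}
In the setting of Theorem \ref{main}, suppose that $q \in H^s$ with $0<s\le1$. Then the set of $x \in \Omega$ at which $\varphi_\sigma \ast BI_\lambda(x)$ does not converge to $q(x)$ has Hausdorff dimension at most $2-2s$. If $s>1$, this set is empty.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, it is enough to prove the same for the set of points that are not Lebesgue points of $q$. This is classical (see \cite[Chapters 5 and 6]{AH96}), and we include the usual covering argument for completeness. For $s>1$ the potential is continuous, and the case $s=1$ follows by letting $s$ increase to $1$. So assume that $0<s<1$.

By Plancherel's theorem, the measure
\begin{align*}
\mu(A) := \int_A\int_{\R^2} \frac{|q(y)-q(z)|^2}{|y-z|^{2+2s}}\,dz\,dy
\end{align*}
has total mass at most $C\norm{q}{H^s}^2$. Fix $\beta>2-2s$, and let $N$ be the set of $x$ such that $\mu(B(x,r))>r^\beta$ for arbitrarily small $r$. For each $\delta>0$, Vitali's covering lemma provides disjoint discs $B(x_j,r_j)$, with $r_j<\delta$ and $r_j^\beta<\mu(B(x_j,r_j))$, whose fivefold dilates cover $N$. As $\sum_j r_j^\beta \le \mu(\R^2)$, the dimension of $N$ is at most $\beta$.

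Now let $x \notin N$, and let $m_r$ be the mean of $q$ over $B=B(x,r)$. For small $r$,
\begin{align*}
\frac{1}{|B|}\int_B |q-m_r| \le \Big(\frac{1}{|B|^2}\int_B\int_B |q(y)-q(z)|^2\Big)^{1/2} \le C\big(r^{2s-2}\mu(B)\big)^{1/2} \le Cr^\gamma,
\end{align*}
where $\gamma = (\beta+2s-2)/2>0$. In particular $|m_t-m_r| \le 4Cr^\gamma$ for $r/2\le t\le r$. Summing over dyadic scales, $m_r$ converges as $r\to0$, and its limit is $q(x)$ by our choice of representative. The display then shows that $x$ is a Lebesgue point. Letting $\beta$ decrease to $2-2s$ completes the proof.
\end{proof}

\end{document}
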